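\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\CS}{C(\mathrm{S}^1)}
\newcommand{\DD}[1]{\mathbb{I}_{#1}^{\sim}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The range of $\K$-theory with torsion coefficients]
{A Short Proof of the Range Theorem for $\K$-theoretic Complexes with Torsion Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

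\begin{abstract}
We give a short proof of the theorem of Eilers and Toms describing the ordered
$\K$-theory with coefficients of AD algebras of real rank zero. A single
argument covers the coefficient groups $\ZZ/n$ and $\QQ/\ZZ$. It uses the
classical Effros--Handelman--Shen theorem in place of the theory of dimension
groups with torsion, and the algebras are constructed explicitly.
\end{abstract}

\maketitle

\section{Introduction}

To produce examples from a classification theorem, one must know which values
the invariant takes. For AF algebras the answer is due to Effros, Handelman and
Shen (\cite{ehs}): every countable unperforated ordered group with the Riesz
interpolation property is the limit of a sequence of groups $\ZZ^d$ with their
coordinatewise orders. Elliott (\cite{e:dgt}) extended this to graded groups
with torsion.

An AD algebra is the limit of a sequence of finite direct sums of algebras
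$\Mat_r(D)$, with $D$ taken from
\[
\mathcal D=\{\CC,\CS,\DD2,\DD3,\dots\},
\]
where $\DD m$ consists of the continuous functions $[0,1]\to\Mat_m(\CC)$ which
are scalar at both endpoints. Even in real rank zero these algebras are not
determined by $\K_0\oplus\K_1$ (\cite{dl}), and their classification
(\cite{ei}, \cite{dg}, \cite{de}) uses the ordered complex
\[
\K_0(\A)\otimes\Gamma\stackrel{\rho}{\longrightarrow}\K_0(\A;\Gamma)
\stackrel{\beta}{\longrightarrow}\K_1(\A),
\qquad \Gamma=\ZZ/n\ \text{ or }\ \QQ/\ZZ .
\]
Eilers and Toms found the range of this invariant in
\cite[Theorems 5.4 and 6.4]{et}; see \cite{alm} for a recent application. Our
purpose is to give a simpler proof of both theorems.

The proof in \cite{et} rests on a factorization property in the style of Shen.
It is obtained by applying Elliott's theorem twice, with a refinement argument
based on a lemma of Tarski in between, and then iterating to clear the kernel
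in the middle group. The case of $\QQ/\ZZ$ takes a second inductive limit and a
diagonal argument. The passage to $C^*$-algebras relies on \cite{ei} and
\cite{e:rr0}.

We avoid these steps by making three changes. First, building blocks are
allowed any finitely generated odd group, and are cut into cyclic ones only at
the end. A block can then carry any finite amount of odd data, so the even group
need not be refined to make room for it. Second, all relations in the odd group
are handled at once by a partition lemma (Lemma \ref{partition}), \emph{before}
the even group is approximated. One application of \cite{ehs} then suffices.
Third, we never clear the kernel in the middle group: the five lemma shows that
it disappears in the limit. None of this depends on $\Gamma$.

Some of the ingredients are old. Lemma \ref{riesz} collects elementary facts of
the kind used in \cite{e:dgt}. The idea of working with a distributive lattice
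of pure subgroups, one join-irreducible element at a time, is found in the work
of Goodearl, Pardo and Wehrung on Cuntz limits (\cite{gpw}, \cite{pw}), and
Lemma \ref{partition} is a relative of \cite[Theorem 5.4]{pw}. The
$*$-homomorphisms in Section 3 are of a standard type (cf.\ \cite{e:rr0},
\cite{ei}), and point evaluations are used to force real rank zero as in
\cite{go} and \cite{e:rr0}. We prove all that we need of these. Apart from basic
facts on ordered groups and $\K$-theory, we quote only the theorem of \cite{ehs}
stated above and, for the necessity of the axioms, the Riesz property of $\K_*$
recalled in Section 3.

\section{Building blocks}

All groups are countable and abelian, ordered groups are generated by their
positive cones, and inductive systems are sequences. Fix
$n\in\{2,3,\dots\}\cup\{\infty\}$. For finite $n$, put $\Gamma=\frac1n\ZZ/\ZZ$
and $F[n]=\{z\in F\mid nz=0\}$. For $n=\infty$, put $\Gamma=\QQ/\ZZ$ and
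$F[n]=\tor F$.

The order ideal generated by a positive element $x$ is denoted by $I(x)$. An
ordered group $G_0\oplus X$ is \emph{graded} if
\[
X(x)=\{y\in X\mid (x,y)\geq0\}
\]
is a subgroup of $X$ for $x\in G_0^+$, and is empty for all other $x$. These
subgroups increase with $x$, their union is $X$, and $X(0)=0$. An ordered group
is \emph{weakly unperforated} if, for all $k\geq1$, the relation $kg\geq0$
implies $g+t\geq0$ for some $t$ with $kt=0$, and the relations $g\geq0$,
$kg+t\geq0$ with $t$ torsion imply $g\pm t\geq0$.

\begin{dfn}\label{complex}
Consider a sequence
\[
\ov G:\qquad G_0\otimes\Gamma\stackrel{\rho}{\longrightarrow}G_n
\stackrel{\beta}{\longrightarrow}G_1
\]
with graded orders on $G_*=G_0\oplus G_1$ and $G_0\oplus G_n$ which agree on
$G_0$. We call $\ov G$ a \emph{precomplex} if $G_n=G_n[n]$, $G_0$ is
unperforated, $G_*$ is weakly unperforated, and $\rho$ and $\beta$ induce an
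exact sequence
\begin{equation}\label{exact}
0\longrightarrow I(x)\otimes\Gamma\longrightarrow G_n(x)\longrightarrow
G_1(x)[n]\longrightarrow0
\end{equation}
for each $x\in G_0^+$. If in addition $G_*$ has the Riesz interpolation
property, then $\ov G$ is an \emph{$n$-coefficient complex}. A \emph{morphism}
$\theta=(\theta_0,\theta_n,\theta_1)$ is a triple of homomorphisms which
commutes with $\rho$ and $\beta$ and is positive for both orders.
\end{dfn}

For finite $n$ these are the $n$-coefficient complexes of
\cite[Definition 2.1]{et}. Instead of \eqref{exact}, that definition asks that
$0\to G_0\otimes\Gamma\to G_n\to G_1[n]\to0$ be exact, and imposes two quotient
order conditions, which read
\[
G_n(x)\cap\im\rho=\rho(I(x)\otimes\Gamma),\qquad \beta(G_n(x))=G_1(x)[n].
\]
These give \eqref{exact}, because $G_0/I(x)$ is torsion free and so
$I(x)\otimes\Gamma$ embeds in $G_0\otimes\Gamma$. For the converse, take the
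union of the sequences \eqref{exact}.

An inductive limit of precomplexes is a precomplex, since limits preserve
exactness, and any finite set of equations and inequalities in the limit holds
at a finite stage.

\begin{dfn}
For a finitely generated group $F$, the \emph{block} $\ov B(F)$ is the
precomplex
\[
\ZZ\otimes\Gamma\longrightarrow\Gamma\oplus F[n]\longrightarrow F
\]
with the obvious maps and the strict orders coming from $\ZZ$. A \emph{block
sum} is a finite direct sum of blocks $\ov B(F_i)$, with the direct sum orders.
It is \emph{cyclic} if each $F_i$ is cyclic.
\end{dfn}

The cyclic blocks $\ov B(0)$, $\ov B(\ZZ/m)$ and $\ov B(\ZZ)$ are the $(\CC,n)$,
$(\DD m,n)$ and $(\CS,n)$ complexes of \cite{et}, where the second is written
out for $m\mid n$.

Let $\ov G$ be a precomplex and $x\in G_0^+$. Write $M_G(F,x)$ for the group of
pairs of homomorphisms
\[
(s,f),\qquad s:F[n]\to G_n(x),\quad f:F\to G_1(x),\quad \beta s=f|_{F[n]}.
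\]
A morphism $\ov B(F)\to\ov G$ is the same thing as an element $x\in G_0^+$
together with an element of $M_G(F,x)$. Such pairs can be composed on the right
with homomorphisms into $F$, and on the left with morphisms out of $\ov G$. For
$g\in I(x)$ and a homomorphism $\chi:F[n]\to\Gamma$, put
\[
\langle g,\chi\rangle=\big(z\mapsto\rho(g\otimes\chi(z)),\,0\big)\in M_G(F,x).
\]

\begin{lem}\label{lift}
Every homomorphism $F\to G_1(x)$ is the second component of an element of
$M_G(F,x)$. An element whose second component is zero is a finite sum of
elements $\langle g,\chi\rangle$ with $g\in I(x)$.
\end{lem}

\begin{proof}
If $n=\infty$, then $I(x)\otimes\Gamma$ is divisible. If $n$ is finite, it is an
injective $\ZZ/n$-module by Baer's criterion, since $I(x)$ is torsion free. So
\eqref{exact} splits, which proves the first claim. For the second, a
homomorphism from the finite group $F[n]$ to $I(x)\otimes\Gamma$ factors through
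$P\otimes\Gamma$ for some finitely generated, hence free, subgroup $P$ of
$I(x)$. Expand it in a basis of $P$.
\end{proof}

A morphism $\ov B(F)\to\ov B(F')$ is given by a triple $(a,c,f)$, consisting of
an integer $a\geq0$, its \emph{multiplicity}, and homomorphisms
$c:F[n]\to\Gamma$ and $f:F\to F'$. The only constraint is that $c$ and $f$
vanish if $a=0$. On the middle group it acts by $(t,z)\mapsto(at+c(z),f(z))$. A
morphism of block sums is a matrix of such \emph{partial maps}.

A system of block sums has \emph{large denominators} if every partial map with
$f\neq0$ has $a\geq2$. In a composite of $k$ connecting maps, $f\neq0$ then
forces $a\geq2^k$. So by telescoping we can make these multiplicities exceed any
bound which depends only on the source.

\section{$\K$-theory with Coefficients}

The functor $\K_0(-;\Gamma)$ is stable, half exact and continuous, and there is
a natural exact sequence
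\[
0\longrightarrow\K_0(\A)\otimes\Gamma\stackrel{\rho}{\longrightarrow}
\K_0(\A;\Gamma)\stackrel{\beta}{\longrightarrow}\K_1(\A)[n]\longrightarrow0
\]
(\cite{sc}; for $\QQ/\ZZ$ one takes the limit over finite $n$, as in \cite{de}).
Let $\ov K_n(\A)$ be the complex in the introduction, ordered as follows. For
$y$ in $\K_1(\A)$ or $\K_0(\A;\Gamma)$, the pair $(x,y)$ is positive if $x=[p]$
for a projection $p$ over $\A$, and $y$ comes from the ideal $\mathfrak I_p$
generated by the entries of $p$. When $\A$ has real rank zero and stable rank
one, these are the orders used in \cite{et}, and $\K_*(\A)$ has the Riesz
interpolation property (\cite{ee}, \cite{br}).

For $D\in\mathcal D$, let $\delta_0:D\to\CC$ be evaluation at a base point, which
for $\DD m$ is the endpoint $0$. The map $(\delta_{0*},\beta)$ identifies
$\ov K_n(D)$ with $\ov B(\K_1(D))$. Here $\K_1(\DD m)=\ZZ/m$, and the class of a
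unitary loop based at $1$ is its winding number modulo $m$.

\begin{prop}\label{cont}
Let $\A=\varinjlim\A_k$, where each $\A_k$ is a finite direct sum of matrix
algebras over members of $\mathcal D$. Then $\ov K_n(\A)$ is the limit of the
cyclic block sums $\ov K_n(\A_k)$. If $\A$ has real rank zero, then $\K_*(\A)$
has the Riesz interpolation property.
\end{prop}

\begin{proof}
A projection $p$ over $\A$ is equivalent to the image of a projection $p_k$ over
some $\A_k$. If $p_l$ is the image of $p_k$ over $\A_l$, then
$\mathfrak I_p=\varinjlim\mathfrak I_{p_l}$. So continuity of $\K$-theory applies
to the positive cones as well as to the groups. The last claim holds because
$\A$, like the members of $\mathcal D$, has stable rank one.
\end{proof}

Call a self-adjoint element \emph{almost invertible} if it is a limit of
invertible self-adjoint elements. Self-adjoint scalar matrices are almost
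invertible. A $C^*$-algebra has real rank zero when all self-adjoint elements of
its unitization are almost invertible (\cite{bp}).

\begin{lem}\label{hom}
Let $D\in\mathcal D$, let $m=|\tor\K_1(D)|$, and let $X$ be a finite set of
self-adjoint elements of $\Mat_r(D)$. There is an integer $N$ with the following
property. Let $D'\in\mathcal D$, and let $(a,c,f):\ov K_n(D)\to\ov K_n(D')$ be a
morphism such that either $f=0$ and $a\geq m$, or $f\neq0$ and $a\geq N$. Then
$(a,c,f)$ is induced by a unital $*$-homomorphism $\phi:D\to\Mat_a(D')$ which,
applied entrywise, makes every element of $X$ almost invertible.
\end{lem}

\begin{proof}
Suppose that $f=0$. We use a sum of characters, so that $X$ is sent to scalar
matrices. If $m=1$, then $c=0$ and we take $a$ copies of $\delta_0$. If
$D=\DD m$, the endpoint evaluations $\delta_0$ and $\delta_1$ induce $(1,0,0)$
and $(1,\iota,0)$ for some $\iota$. Their common kernel
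$C_0(0,1)\otimes\Mat_m$ has trivial $\K_0(-;\Gamma)$, so $\iota$ is injective.
Hence $\iota$ generates the group of homomorphisms $(\ZZ/m)[n]\to\Gamma$, and
$c=k\iota$ with $0\leq k<m$. Take $a-k$ copies of $\delta_0$ and $k$ copies of
$\delta_1$.

Suppose that $f\neq0$. There is a unital $\psi:D\to\Mat_m(D')$ inducing $f$ on
$\K_1$. Indeed, if $D=\CS$, send the generator to a unitary of $D'$ of class
$f(1)$. Otherwise $D=\DD m$, $D'=\DD{m'}$, and $f(1)=l$ with $0<l<m'$ and
$m'\mid lm$. Put
\[
\psi(g)(t)=\diag\big(\underbrace{g(t),\dots,g(t)}_{l},
\underbrace{g(0),\dots,g(0)}_{m'-l}\big).
\]
As $m'\mid lm$, the $m'\times m'$ blocks of this matrix are scalar at $t=0,1$.
So $\psi$ maps into $\Mat_m(D')$, and it multiplies winding numbers by $l$.

A non-invertible $h\in X$ is singular at some point. So there is a finite sum of
point evaluations $\pi:D\to\Mat_d(\CC)$ with $\dim\ker\pi(h)\geq rm$ for all such
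$h$. Put $N=d+2m$. If $a\geq N$, then $(a,c,f)-\psi_*-\pi_*$ has the form
$(a',c',0)$ with $a'\geq m$, so it is induced by a sum of characters $\pi'$. Let
$\phi=\psi\oplus\pi\oplus\pi'$.

If $h\in X$ is invertible, so is $\phi(h)$. If not, $\phi(h)$ is unitarily
equivalent to the direct sum of $b\oplus0_{rm}$ and a scalar matrix, where
$b=\psi(h)\in\Mat_{rm}(D')$. This is almost invertible, because
\[
\begin{pmatrix}b&\varepsilon\\ \varepsilon&0\end{pmatrix}^{-1}=
\begin{pmatrix}0&\varepsilon^{-1}\\ \varepsilon^{-1}&-\varepsilon^{-2}b\end{pmatrix}
\qquad(\varepsilon>0).\qedhere
\]
\end{proof}

\section{Decomposition Lemmas}

Throughout this section $\ov G$ is an $n$-coefficient complex. Recall that a
subgroup $P$ of $Q$ is \emph{pure} if $P\cap kQ=kP$ for all $k$. Each element of
$Q/P$ then has a lift of the same order, so any homomorphism from a finitely
generated group to $Q/P$ lifts to $Q$.

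\begin{lem}\label{riesz}
Let $x,x'\in G_0^+$.
\begin{enumerate}[(i)]
\item $G_1(x+x')=G_1(x)+G_1(x')$.
\item If $z\in G_1(x)\cap G_1(x')$, then $z\in G_1(w)$ for some $0\leq w\leq x,x'$.
\item If $z\in G_1(x)$, then $z\in G_1(w)$ for some $w\geq0$ with $2w\leq x$.
\item $G_1(x)$ is pure in $G_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $z\in G_1(x+x')$, then $0\leq(x+x',z)\leq2(x,0)+2(x',0)$. By Riesz
decomposition, $(x+x',z)$ is a sum of four positive elements, each with even part
below $x$ or $x'$. The other inclusion is clear.

(ii) Interpolate $(0,0),(0,z)\leq(w,y)\leq(x,0),(x',0)$. Then $y$ and $y-z$ lie
in $G_1(w)$.

(iii) Interpolate $(0,0),(0,z)\leq(v,y)\leq(x,0),(x,z)$. Then $y$ and $y-z$ lie
in both $G_1(v)$ and $G_1(x-v)$. Apply (ii) to $v$ and $x-v$.

(iv) If $kz\in G_1(x)$ with $k\geq1$, then $k(x,z)\geq0$. Since $G_0$ is torsion
free, weak unperforation gives $t\in G_1$ with $kt=0$ and $z+t\in G_1(x)$.
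\end{proof}

The group $G_0$ inherits interpolation from $G_*$. Hence its order ideals form a
distributive lattice under sum and intersection, and $(I+J)^+=I^++J^+$
(\cite{fu}). For an order ideal $I$ put $G_1(I)=\bigcup_{x\in I^+}G_1(x)$. By
Lemma \ref{riesz} these subgroups are pure, $G_1(I(x))=G_1(x)$, and
\[
G_1(I+J)=G_1(I)+G_1(J),\qquad G_1(I\cap J)=G_1(I)\cap G_1(J).
\]

\begin{lem}\label{partition}
Let $x_1,\dots,x_r\in G_0^+$, and put $I_S=\bigcap_{i\in S}I(x_i)$ for non-empty
$S\subseteq\{1,\dots,r\}$. Let $F_1,\dots,F_r$ be subgroups of a finitely
generated group $F$, and let $f:F\to G_1(x_1+\dots+x_r)$ be a homomorphism with
$f(F_i)\subseteq G_1(x_i)$ for all $i$. Then
\[
f=\sum_Sf_S,
\]
where $f_S:F\to G_1(I_S)$ is a homomorphism vanishing on $F_i$ for all
$i\notin S$.
\end{lem}

\begin{proof}
List the non-empty subsets as $S_1,S_2,\dots$, larger sets first, and put
$J_k=I_{S_1}+\dots+I_{S_k}$. The last of these ideals is $I(x_1+\dots+x_r)$. We
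treat maps $f$ with range in $G_1(J_k)$ by induction on $k$, the case $J_0=0$
being trivial.

Write $S=S_k$ and $J=J_{k-1}$. If $i\notin S$, then $S\cup\{i\}$ precedes $S$, so
\[
I(x_i)\cap J_k=(I(x_i)\cap J)+I_{S\cup\{i\}}\subseteq J,
\]
and therefore $f(F_i)\subseteq G_1(J)$. Thus $f$ induces a map
\[
F\Big/\sum_{i\notin S}F_i\longrightarrow G_1(J_k)/G_1(J)\cong
G_1(I_S)/G_1(I_S\cap J).
\]
By purity it lifts to $G_1(I_S)$, and this defines $f_S$. The range of $f-f_S$
lies in $G_1(J)$. Moreover $f-f_S$ still maps each $F_i$ into $G_1(x_i)$, since
$f_S(F_i)=0$ for $i\notin S$ and $G_1(I_S)\subseteq G_1(x_i)$ for $i\in S$. Apply
the induction hypothesis to $f-f_S$.
\end{proof}

\begin{lem}\label{add}
If $F$ is finitely generated and $x_1,\dots,x_r\in G_0^+$, then
\[
M_G(F,x_1+\dots+x_r)=M_G(F,x_1)+\dots+M_G(F,x_r).
\]
In particular, $M_G(F,w)\subseteq M_G(F,x)$ whenever $w\in I(x)^+$.
\end{lem}

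\begin{proof}
Let $(s,f)$ belong to the left side. Lemma \ref{partition}, with all $F_i=0$,
writes $f$ as a sum of maps $f_i:F\to G_1(x_i)$. By Lemma \ref{lift} there are
$(s_i,f_i)\in M_G(F,x_i)$, and $(s,f)-\sum(s_i,f_i)$ is a sum of terms
$\langle g,\chi\rangle$ with $g\in I(x_1)+\dots+I(x_r)$. Decompose each $g$
accordingly.
\end{proof}

\section{Fixed Coefficients}

\subsection{A Local Property}
We now verify a version of Shen's criterion (cf.\ \cite{ehs}). In contrast to
\cite[Lemma 5.1]{et}, it asks nothing of the kernel in the middle group.

\begin{lem}\label{local}
Let $\theta:\ov H\to\ov G$ be a morphism from a block sum to an $n$-coefficient
complex. Then $\theta$ factors as
\[
\ov H\stackrel{\gamma}{\longrightarrow}\ov L
\stackrel{\lambda}{\longrightarrow}\ov G,
\]
where $\ov L$ is a block sum, $\ker\gamma_0=\ker\theta_0$ and
$\ker\gamma_1=\ker\theta_1$.
\end{lem}

\begin{proof}
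Let $\ov H=\bigoplus_{i=1}^r\ov B(F_i)$, and let $\theta$ be given on the $i$th
block by $x_i\in G_0^+$ and $\nu_i\in M_G(F_i,x_i)$. Lemma \ref{partition},
applied to $H_1/\ker\theta_1$ and the images of the $F_i$, gives
$\theta_1=\sum_Sp_S$, where $p_S:H_1\to G_1(I_S)$ vanishes on $\ker\theta_1$ and
on $F_i$ for $i\notin S$. The group $E_S=p_S(H_1)$ is finitely generated, so it
lies in $G_1(w_S)$ for some $w_S\in I_S^+$. By Lemma \ref{lift}, choose
$\mu_S\in M_G(E_S,w_S)$ whose second component is the inclusion. For $i\in S$ it
lies in $M_G(E_S,x_i)$ by Lemma \ref{add}. So Lemma \ref{lift} gives
\begin{equation}\label{formula}
\nu_i=\sum_{S\ni i}\mu_S\circ p_S|_{F_i}+\sum_l\langle g_{il},\chi_{il}\rangle,
\qquad g_{il}\in I(x_i).
\end{equation}
We shall lift every term of this formula to a block sum.

By the Effros--Handelman--Shen theorem, $G_0$ is a limit of groups $\ZZ^d$. A
sufficiently late stage $\lambda_0:\ZZ^d\to G_0$ contains preimages
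$\wh x_i\geq0$, $\wh w_S\geq0$ and $\wh g_{il}$ of $x_i$, $w_S$ and $g_{il}$ such
that
\[
\wh g_{il}\in I(\wh x_i),\qquad \wh w_S\in I(\wh x_i)\quad(i\in S),
\]
and such that the $\wh x_i$ satisfy all integer linear relations which hold among
the $x_i$. Indeed, these requirements amount to finitely many equations and
inequalities.

Let $u_1,\dots,u_d\in G_0^+$ be the images of the basis vectors. By Lemma
\ref{add},
\[
\mu_S=\sum_{j\in\supp\wh w_S}\mu_{Sj},\qquad\mu_{Sj}\in M_G(E_S,u_j).
\]
Put
\[
\ov L=\bigoplus_{j=1}^d\ov B\Big(\bigoplus_{S:\,j\in\supp\wh w_S}E_S\Big),
\]
and define $\lambda$ on the $j$th block by $u_j$ and the $\mu_{Sj}$. Let
$\wh\mu_S\in M_L(E_S,\wh w_S)$ be the sum of the canonical inclusions of $E_S$
into the blocks indexed by $\supp\wh w_S$. Then $\lambda\circ\wh\mu_S=\mu_S$.

Define $\gamma$ on the $i$th block by $\wh x_i$ and
\[
\sum_{S\ni i}\wh\mu_S\circ p_S|_{F_i}+\sum_l\langle\wh g_{il},\chi_{il}\rangle
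\in M_L(F_i,\wh x_i).
\]
Then $\lambda\gamma=\theta$ by \eqref{formula}. The map $\gamma_0$ vanishes on
$\ker\theta_0$ by the choice of the $\wh x_i$. Since $p_S(F_i)=0$ for
$i\notin S$, the component of $\gamma_1$ in any copy of $E_S$ is $p_S$. So
$\gamma_1$ vanishes on $\ker\theta_1$.
\end{proof}

\subsection{The Range Result}

\begin{thm}\label{limit}
Every $n$-coefficient complex $\ov G$ is the limit of a system of block sums with
large denominators.
\end{thm}

\begin{proof}
List the elements of $G_*^+$ as $(x_k,z_k)$, and start with $\ov H^1=0$. Given
$\ov H^k\to\ov G$, factor it through $\ov L$ by Lemma \ref{local}. Put
$\ov H^{k+1}=\ov L\oplus\ov B(\ZZ)$, and map the new block to $\ov G$ by sending
its even and odd generators to $x_k$ and $z_k$.

Let $\ov H$ be the limit precomplex. The induced map $H_*\to G_*$ is injective and
carries $H_*^+$ onto $G_*^+$, so it is an order isomorphism. By the five lemma
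applied to \eqref{exact}, $H_n(x)\to G_n(x)$ is bijective for every $x\geq0$.
Hence $\ov H\cong\ov G$.

Let $\ov B(F)$ be a block of $\ov H^k$, with even generator $e$, and let $z$ run
through a finite generating set of $F$. By Lemma \ref{riesz}(iii), at every
sufficiently late stage there is $w$ with $(w,z)\geq0$ and $2w\leq e$. In any
block of that stage where $z$ is non-zero, we have $w\geq1$ and so $e\geq2$.
Telescoping therefore gives large denominators.
\end{proof}

We next make the blocks cyclic, and at the same time arrange that
\begin{equation}\label{star}
\text{every non-zero partial map out of $\ov B(F)$ has $a\geq|\tor F|$.}
\end{equation}
A condition of this kind is needed to realize even the partial maps with $f=0$.
For example, when $n=3$ no $*$-homomorphism induces
$(1,2\iota,0):\ov K_3(\DD3)\to\ov K_3(\CC)$, since $\delta_0$ and $\delta_1$ are
the only characters of $\DD3$.

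\begin{lem}\label{cyclic}
A limit of block sums with large denominators is also a limit of cyclic block
sums with large denominators satisfying \eqref{star}.
\end{lem}

\begin{proof}
Write the odd group $F$ of each block at stage $k$ as a direct sum of at most $q$
cyclic groups, and choose $N\geq2$ bounding all the numbers $|\tor F|$ at that
stage. By telescoping, assume that the partial maps out of stage $k$ with
$f\neq0$ have $a>qN$.

Given a non-zero partial map $(a,c,f):\ov B(F)\to\ov B(F')$, let $Z_1,\dots,Z_p$
be the chosen summands of $F$ on which $f$ is non-zero (possibly $p=0$), with
projections $\pi_l:F\to Z_l$. Then $(a,c,f)$ is the sum of the composites
\begin{gather*}
\ov B(F)\xrightarrow{(a-pN,\,c,\,0)}\ov B(0)\xrightarrow{(1,\,0,\,0)}\ov B(F'),\\
\ov B(F)\xrightarrow{(1,\,0,\,\pi_l)}\ov B(Z_l)
\xrightarrow{(N,\,0,\,f|_{Z_l})}\ov B(F')\qquad(1\leq l\leq p).
\end{gather*}
So the $k$th connecting map factors through the direct sum $\ov L^k$ of all these
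intermediate blocks, and the $\ov L^k$ form a system with the same limit. In this
system, all multiplicities out of a block $\ov B(Z_l)$ are multiples of $N$. This
gives both large denominators and \eqref{star}.
\end{proof}

For finite $n$, the next result is \cite[Theorem 5.4]{et}.

\begin{thm}\label{main}
Let $n\in\{2,3,\dots\}\cup\{\infty\}$. For an ordered complex $\ov G$, the
following are equivalent:
\begin{enumerate}[(i)]
\item $\ov G$ is an $n$-coefficient complex;
\item $\ov G$ is a limit of cyclic block sums, and $G_*$ has the Riesz
interpolation property;
\item $\ov G$ is a limit of cyclic block sums with large denominators;
\item $\ov G\cong\ov K_n(\A)$ for an AD algebra $\A$ of real rank zero.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{cont} gives (iv)$\Rightarrow$(ii). Limits of precomplexes are
precomplexes, so (ii)$\Rightarrow$(i). Theorem \ref{limit} and Lemma \ref{cyclic}
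give (i)$\Rightarrow$(iii).

Assume (iii), and write $\ov G=\varinjlim\ov H^k$ as in Lemma \ref{cyclic}. Note
that \eqref{star} survives telescoping. Suppose that we have constructed
$\A_k=\bigoplus_i\Mat_{r_i}(D_i)$ with $\ov K_n(\A_k)=\ov H^k$, where for $k=1$ we
take all $r_i=1$. Choose a dense sequence in the self-adjoint part of the
unitization $\A_k^+\cong\A_k\oplus\CC$. Let $X_k\subseteq\A_k^+$ consist of the
images of the first $k$ terms of each of the $k$ sequences chosen so far.

Lemma \ref{hom}, applied to the $i$th components of the elements of $X_k$, gives
integers $N_i$. Telescope so that the partial maps out of $\ov H^k$ with $f\neq0$
have multiplicity at least $\max_iN_i$. By \eqref{star}, the lemma now realizes
every non-zero partial map by a $*$-homomorphism $D_i\to\Mat_{a_{ji}}(D_j')$.
Placing their amplifications along the diagonal, followed by one zero, we obtain a
$*$-homomorphism
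\[
\A_k\longrightarrow\A_{k+1}=\bigoplus_j\Mat_{r_j'}(D_j'),
\qquad r_j'=1+\sum_ia_{ji}r_i,
\]
which induces the connecting map. Its unitization sends each element of $X_k$ to a
direct sum of almost invertible elements and real scalars.

Let $\A=\varinjlim\A_k$. The images of the $X_k$ are almost invertible, and their
union is dense in the self-adjoint part of $\A^+$. So $\A$ has real rank zero, and
$\ov K_n(\A)\cong\ov G$ by Proposition \ref{cont}.
\end{proof}

The odd groups used in proving (i)$\Rightarrow$(iii) are direct summands of sums of
subgroups of $G_1$ and copies of $\ZZ$. So if a finite $n$ annihilates $\tor G_1$,
only algebras $\DD m$ with $m\mid n$ occur.

\section{The general case}

The general range theorem, \cite[Theorem 6.4]{et}, is the case $n=\infty$ of
Theorem \ref{main}, stated with two different conventions. We finish by making the
translation.

First, an \emph{$\mathbf n$-coefficient complex} (\cite[Definition 6.1]{et}) is
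written
\[
G_0\longrightarrow G_0\otimes\QQ\longrightarrow G_\infty\longrightarrow G_1,
\]
and its second order lives on $(G_0\otimes\QQ)\oplus G_\infty$. The axioms are the
analogues of those recalled after Definition \ref{complex}, together with the
requirement that torsion elements of $G_1$ have $\beta$-lifts of the same order.
Since $(G_0\otimes\QQ)/G_0=G_0\otimes\QQ/\ZZ$, restricting the order to
$G_0\oplus G_\infty$ yields an $\infty$-coefficient complex. Nothing is lost,
because
\begin{equation}\label{rational}
G_\infty(x/k)=G_\infty(x)\qquad(x\in G_0^+,\ k\geq1).
\end{equation}
Indeed, the left side is contained in the right, and it contains
$\rho(I(x)\otimes\Gamma)$ by the quotient order condition on $\rho$. By repeated
use of Lemma \ref{riesz}(iii), each torsion element of $G_1(x)$ lies in some
$G_1(w)$ with $kw\leq x$, and so lifts to $G_\infty(w)\subseteq G_\infty(x/k)$. Now
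\eqref{exact} gives \eqref{rational}.

Conversely, in an $\infty$-coefficient complex we have $G_\infty(kx)=G_\infty(x)$,
by \eqref{exact} and Lemma \ref{riesz}(i). So \eqref{rational} defines an extension
of the order. Lifts of the same order exist because \eqref{exact} splits. Thus the
two notions coincide, and $\ov K_\infty(\A)$ corresponds to the invariant
$\underline K_{\mathbf n}(\A)$ of \cite{et}.

Second, the systems in \cite{et} have \emph{varying coefficients}. Stage $k$ is a
cyclic block sum for a finite coefficient $n_k$, where $n_k\mid n_{k+1}$ and every
positive integer divides some $n_k$. The connecting maps $\gamma$ are positive and
commute with $\beta$, and they commute with $\rho$ via the inclusion
$\frac1{n_k}\ZZ/\ZZ\subseteq\frac1{n_{k+1}}\ZZ/\ZZ$. (In \cite{et} the first
component is recorded as $(n_{k+1}/n_k)\gamma_0$, so that the first groups have
limit $G_0\otimes\QQ$. Multiplicities refer to $\gamma_0$.)

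\begin{thm}
For an ordered complex $\ov G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\ov G$ is an $\mathbf n$-coefficient complex;
\item $\ov G$ is a limit of cyclic block sums with varying coefficients, and $G_*$
has the Riesz interpolation property;
\item $\ov G$ is a limit of cyclic block sums with varying coefficients and large
denominators;
\item $\ov G\cong\underline K_{\mathbf n}(\A)$ for an AD algebra $\A$ of real rank
zero.
\end{enumerate}
\end{thm}

\begin{proof}
Given a system of cyclic block sums $\ov H^k$ for $n=\infty$, choose $(n_k)$ as
above, with $n_k$ annihilating $\tor H_1^k$. Replacing each $H^k_\infty$ by
$H^k_\infty[n_k]$ gives a system with varying coefficients. It has the same
multiplicities, and it has the same limit because every element of a middle group
is annihilated by $n_k$ for large $k$.

Conversely, a partial map in a system with varying coefficients is a triple
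$(a,c,f)$ with $c:F[n_k]\to\QQ/\ZZ$. Extend $c$ to $\tor F$ by divisibility, taking
the zero extension if $a=0$. This gives a system for $n=\infty$ whose
$n_k$-torsion parts form the original system, so the limit and the multiplicities
are again unchanged. The four statements are therefore those of Theorem \ref{main}
for $n=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alm} Q. An, Z. Liu and X. Ma, \emph{Bockstein operations and AD algebras
with unbounded torsion in $\K_1$}, arXiv:2608.06844 (2026).

\bibitem{br} L. G. Brown, \emph{The Riesz interpolation property for
$K_0(A)\oplus K_1(A)$}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{27} (2005),
33--41.

\bibitem{bp} L. G. Brown and G. K. Pedersen, \emph{$C^*$-algebras of real rank
zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

\bibitem{de} M. Dadarlat and S. Eilers, \emph{Compressing coefficients while
preserving ideals in $K$-theory for $C^*$-algebras}, $K$-Theory \textbf{14} (1998),
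281--304.

\bibitem{dg} M. Dadarlat and G. Gong, \emph{A classification result for
approximately homogeneous $C^*$-algebras of real rank zero}, Geom. Funct. Anal.
\textbf{7} (1997), 646--711.

\bibitem{dl} M. Dadarlat and T. A. Loring, \emph{Classifying $C^*$-algebras via
ordered, mod-$p$ $K$-theory}, Math. Ann. \textbf{305} (1996), 601--616.

\bibitem{ehs} E. G. Effros, D. E. Handelman and C.-L. Shen, \emph{Dimension groups
and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem{ei} S. Eilers, \emph{A complete invariant for AD algebras with real rank
zero and bounded torsion in $K_1$}, J. Funct. Anal. \textbf{139} (1996), 325--348.

\bibitem{ee} S. Eilers and G. A. Elliott, \emph{The Riesz property for the
$K_*$-group of a $C^*$-algebra of minimal stable and real rank}, C. R. Math. Acad.
Sci. Soc. R. Can. \textbf{25} (2003), 108--113.

\bibitem{et} S. Eilers and A. S. Toms, \emph{Inductive limits of $K$-theoretic
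complexes with torsion coefficients}, J. $K$-Theory \textbf{1} (2008), 145--168.
Numbering follows arXiv:math/0508578.

\bibitem{e:dgt} G. A. Elliott, \emph{Dimension groups with torsion}, Internat. J.
Math. \textbf{1} (1990), 361--380.

\bibitem{e:rr0} G. A. Elliott, \emph{On the classification of $C^*$-algebras of real
rank zero}, J. Reine Angew. Math. \textbf{443} (1993), 179--219.

\bibitem{fu} L. Fuchs, \emph{Riesz groups}, Ann. Scuola Norm. Sup. Pisa (3)
\textbf{19} (1965), 1--34.

\bibitem{go} K. R. Goodearl, \emph{Notes on a class of simple $C^*$-algebras with
real rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

\bibitem{gpw} K. R. Goodearl, E. Pardo and F. Wehrung, \emph{Semilattices of groups
and inductive limits of Cuntz algebras}, J. Reine Angew. Math. \textbf{588} (2005),
1--25.

\bibitem{pw} E. Pardo and F. Wehrung, \emph{Semilattices of groups and nonstable
$K$-theory of extended Cuntz limits}, $K$-Theory \textbf{37} (2006), 1--23;
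arXiv:math/0511272.

\bibitem{sc} C. Schochet, \emph{Topological methods for $C^*$-algebras IV: mod $p$
homology}, Pacific J. Math. \textbf{114} (1984), 447--468.

\end{thebibliography}

\end{document}
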